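\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{assmpn}{Assumption}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Space-Time Current Limit for Independent
Random Walks in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar proved that the space-time current of independent random walks across
characteristics, divided by $n^{1/4}$, converges to a two-parameter Gaussian
process. We give a short, self-contained proof. The mean, the covariance and
the oscillation of the current are all obtained from a single random walk, by
summing over starting sites before taking expectations. The proof needs only
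$2+\epsilon$ moments of the initial occupation variables, in place of twelve.
\end{abstract}

\section{Introduction}
Independent random walks form the simplest conservative particle system, and
their fluctuations serve as a model for those of other systems with linear
flux. If the walks have mean velocity $v$, the macroscopic density solves
\[
\partial_tu+v\,\partial_xu=0 .
\]
To leading order no net mass crosses a characteristic of this equation. The
current that remains after a time of order $n$ has size $n^{1/4}$.

Sepp\"al\"ainen \cite{SEPP} found the Gaussian limit of this current as a
process in time, assuming six moments of the initial occupations. Related
results appear earlier in \cite{DGL}. Kumar \cite{Kumar} also let the
characteristic vary on the scale $\sqrt n$, and proved convergence of the
resulting two-parameter process, assuming twelve moments. The survey
\cite{Survey} treats the finite dimensional distributions for i.i.d.\
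occupations with finite variance, and refers to \cite{Kumar} for the process
limit. Limits of the same type hold for the random average process \cite{BRS}
and the harness process \cite{SZ}. We know of no proof of Kumar's theorem
other than the original one.

That proof obtains the covariance through a spatial cutoff, Riemann sums and
the evaluation of Gaussian integrals, and it relies on \cite{SEPP} for the
Riemann sums and for the mean. Its tightness part builds a two-parameter
version of a criterion from \cite{DGL} and expands twelfth moments of
increments. A separate argument then handles very small scales, by removing
distant particles, counting jumps, and bounding occupation numbers at positive
times.

In this paper we replace these steps by systematic use of the identity
\begin{equation}\label{basic}
\sum_{m\in\mathbb Z}\bigl(\ind\{m\le x\}-\ind\{m\le y\}\bigr)=x-y,
\qquad x,y\in\mathbb Z,
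\end{equation}
where $m$ is the starting site of a particle and $x,y$ depend on the path of
its displacement. This turns the covariance into a combination of mean
absolute displacements, whose limits are the terms of the final formula. It
also bounds the expected number of particles that can affect the current
\emph{anywhere} in a rectangle of parameters by the expected oscillation of
one walk. That number is a sum of the same kind as an increment of the
current. Hence one maximal inequality covers all scales, including the
smallest.

Several ingredients are borrowed. From \cite{SEPP,Kumar} we keep the
decomposition into independent site contributions and the covariance formula
for random sums. Summation over starting sites is used for a pair of
space-time points in \cite[Section 4.1]{Kumar}, and that paper also chains
dyadically. The walk $\zeta$ below is the familiar backward walk of duality,
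as in \cite{BRS,SZ}. Combining truncation, exponential bounds and chaining
with an envelope on each cell is the bracketing method of empirical process
theory \cite{Oss,VW}; see \cite{KKZ} for empirical processes of time-dependent
data. We use no limit theorem for empirical processes. The only results quoted
are Doob's $L^2$ inequality, the classical central limit theorems, and the
standard weak convergence criterion stated in Section \ref{sec:limit}.

Section \ref{sec:model} describes the model and states the theorem.
Section \ref{sec:fdd} identifies the limit, and Section \ref{sec:tight} proves
tightness.

\section{Model and results}\label{sec:model}
\subsection{Independent random walk model}
Let $X(\cdot)$ be a continuous-time random walk on $\mathbb Z$ that starts at
$0$ and jumps by $x$ at rate $p(x)$, where $p$ is a probability kernel. In the
$n$th system, site $m$ initially holds $\eta_0^n(m)$ particles, and the $j$th
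of them follows the path $X_{m,j}(\cdot)$. The displacements
$X_{m,j}(\cdot)-m$, for $m\in\mathbb Z$ and $j\ge1$, are independent copies of
$X(\cdot)$, independent of $\eta_0^n$.

\begin{assmpn}\label{A1}
There is $\theta_0>0$ such that $\sum_xe^{\theta x}p(x)<\infty$ whenever
$|\theta|\le\theta_0$.
\end{assmpn}

Put $v=\sum_xxp(x)$ and $\kappa_2=\sum_xx^2p(x)$, so that $X(t)$ has mean $vt$
and variance $\kappa_2t$. Put also $\rho_0^n(m)=E\eta_0^n(m)$ and
$v_0^n(m)=\Var\eta_0^n(m)$.

\begin{assmpn}\label{A2}
The variables $\eta_0^n(m)$, $m\in\mathbb Z$, are independent for each $n$,
and
\begin{equation}\label{moment}
\sup_{n,m}E[\eta_0^n(m)^\alpha]<\infty\quad\text{for some }\alpha>2.
\end{equation}
There are constants $\rho_0,v_0\ge0$ and positive integers
$L=L(n)=o(n^{1/4})$ such that, for every $A<\infty$,
\begin{equation}\label{blocks}
\lim_{n\to\infty}\ \sup_{|m|\le A\sqrt{n\log n}}n^{1/4}
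\Bigl|\frac1L\sum_{j=1}^La(m+j)-a_0\Bigr|=0 .
\end{equation}
Here and below $(a,a_0)$ stands for each of the two pairs $(\rho_0^n,\rho_0)$
and $(v_0^n,v_0)$.
\end{assmpn}

Fix $T,S>0$, let $Q=[0,T]\times[-S,S]$, and write $[x]$ for the largest
integer not exceeding $x$. For $(t,r)\in Q$ the current is
\begin{equation}\label{Y}
Y_n(t,r)=\sum_{m\in\mathbb Z}\sum_{j=1}^{\eta_0^n(m)}
\Bigl(\ind\{X_{m,j}(nt)\le[nvt]+[r\sqrt n]\}-\ind\{m\le[r\sqrt n]\}\Bigr).
\end{equation}
A particle counts $+1$ if it has passed from the right of the characteristic
to its left, and $-1$ in the opposite case. This is the current of
\cite{Kumar}, because
$\ind_F\ind_{G^c}-\ind_{F^c}\ind_G=\ind_F-\ind_G$ for any events $F,G$.

\subsection{Distributional limit}\label{sec:limit}
Let $D_2$ be the space of real functions on $Q$ that have limits from all four
quadrants and are continuous from the upper right one, with the Skorohod
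topology of \cite{BW}. When $v<0$ the function $t\mapsto[nvt]$ is left
continuous, and $Y_n$ is regarded as an element of $D_2$ by taking right
limits in $t$. For a function $h$ on $Q$ let
\[
w_h(\delta)=\sup\{|h(z)-h(z')|:z,z'\in Q,\ |z-z'|<\delta\}.
\]
We use the following standard criterion
(\cite[Theorem 2]{BW}; see also \cite[Section 1.5]{VW}). Let $Z_n$ be random
elements of $D_2$ and $Z$ a process indexed by $Q$. Suppose that
\begin{enumerate}
\item[(i)] the finite dimensional distributions of $Z_n$ converge to those of
$Z$;
\item[(ii)] $\lim_{\delta\to0}\limsup_nP\{w_{Z_n}(\delta)\ge\epsilon\}=0$ for
every $\epsilon>0$.
\end{enumerate}
Then $Z$ has a continuous version, and $Z_n$ converges weakly to it in $D_2$.

Let $\phi_{\sigma^2}$ and $\Phi_{\sigma^2}$ be the density and distribution
function of $\sigma G$, where $G$ is standard normal. For $x\ge0$ set
\[
\Psi_{\sigma^2}(x)=\sigma^2\phi_{\sigma^2}(x)-x\bigl(1-\Phi_{\sigma^2}(x)\bigr)
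=E(\sigma G-x)^+,\qquad \Psi_0(x)=0.
\]
Since $|y|=2y^+-y$ and $G$ is symmetric,
\begin{equation}\label{absnormal}
E|x+\sigma G|=|x|+2\Psi_{\sigma^2}(|x|),\qquad x\in\mathbb R,\ \sigma\ge0.
\end{equation}
The limiting covariance is built from
\begin{align*}
\Gamma_0((s,q),(t,r))&=\Psi_{\kappa_2s}(|q-r|)+\Psi_{\kappa_2t}(|q-r|)
-\Psi_{\kappa_2(t+s)}(|q-r|),\\
\Gamma_q((s,q),(t,r))&=\Psi_{\kappa_2(t+s)}(|q-r|)
-\Psi_{\kappa_2|t-s|}(|q-r|).
\end{align*}

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Then $n^{-1/4}Y_n$ converges
weakly in $D_2$ to the centered Gaussian process $Z$ with
\begin{equation}\label{cov}
EZ(s,q)Z(t,r)=\rho_0\Gamma_q((s,q),(t,r))+v_0\Gamma_0((s,q),(t,r)).
\end{equation}
\end{thm}

The case $\alpha=12$ is Theorem 2.1 of \cite{Kumar}. In the proof, $C$ denotes
a constant that may change from line to line. It depends only on
$p,T,S,\alpha,\rho_0,v_0$ and the supremum in \eqref{moment}.

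\section{Weak convergence of finite dimensional distributions}\label{sec:fdd}

\begin{prop}\label{fdd}
The finite dimensional distributions of $n^{-1/4}Y_n$ converge to those of
$Z$.
\end{prop}

We first express the current through one walk. For $z=(t,r)\in Q$ let
\[
\zeta(z)=[r\sqrt n]+[nvt]-X(nt).
\]
Up to an error of at most $2$, this equals $r\sqrt n-(X(nt)-nvt)$. In
particular
\begin{equation}\label{L2}
E\zeta(z)^2\le Cn .
\end{equation}
Define $\zeta_{m,j}$ in the same way from $X_{m,j}(\cdot)-m$. The two events
in \eqref{Y} are then $\{m\le\zeta_{m,j}(t,r)\}$ and
$\{m\le\zeta_{m,j}(0,r)\}$.

For a function $g(m,\zeta)$ of a site and of the whole field $\zeta(\cdot)$,
write
\[
U_m(g)=\sum_{j=1}^{\eta_0^n(m)}g(m,\zeta_{m,j}),\qquad
\mu(g)=\sum_mU_m(g),\qquad
\|g\|=\sum_mE|g(m,\zeta)|,
\]
and $\bar\mu(g)=\mu(g)-E\mu(g)$. The $U_m(g)$ are independent as $m$ varies.
For a point $z\in Q$ and a closed rectangle $B\subset Q$ put
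\[
f_z(m,\zeta)=\ind\{m\le\zeta(z)\},\qquad
f_B(m,\zeta)=\ind\{\min_B\zeta<m\le\max_B\zeta\}.
\]
Then
\begin{gather}
Y_n(t,r)=\mu(g_{t,r}),\quad\text{where }g_{t,r}=f_{(t,r)}-f_{(0,r)},
\label{rep}\\
|f_z-f_{z'}|\le f_B\le f_Q\le1\quad\text{for all }z,z'\in B.\label{env}
\end{gather}

\begin{lemma}\label{one}
{\rm(a)} If $B$ has sides $\ell_1$ in time and $\ell_2$ in space, then
\[
\|f_B\|\le C\bigl(\sqrt{\ell_1n}+\ell_2\sqrt n+1\bigr).
\]
In particular $\|f_Q\|\le C\sqrt n$.

{\rm(b)} If $|g|\le f_Q$ and $1\le k\le\alpha$, then
$\sum_mE|U_m(g)|^k\le C\|g\|$.
\end{lemma}

\begin{proof}
(a) By \eqref{basic}, $\|f_B\|=E(\max_B\zeta-\min_B\zeta)$. As $X$ has
stationary increments, this is at most
\[
\ell_2\sqrt n+4+2E\sup_{u\le n\ell_1}|X(u)-vu| .
\]
Doob's $L^2$ inequality bounds the last expectation by
$2\sqrt{\kappa_2n\ell_1}$.

(b) We have $|U_m(g)|\le\eta_0^n(m)$, so
$|U_m(g)|^k\le\eta_0^n(m)^{k-1}U_m(|g|)$. The right side has mean
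$E[\eta_0^n(m)^k]\,E|g(m,\zeta)|$. Sum over $m$ and use \eqref{moment}.
\end{proof}

In particular $\mu(f_Q)<\infty$ almost surely, so only finitely many particles
contribute to $Y_n$ on $Q$. For $|g|\le f_Q$ the series $\mu(g)$ converges in
$L^1$, and the centered series converges in $L^2$.

Next we show that the weights $a(m)$ can be replaced by the constant $a_0$.
Define $R:\mathbb Z\to\mathbb R$ by $R(0)=0$ and $R(m)-R(m-1)=a(m)-a_0$. The
weighted form of \eqref{basic} is
\begin{equation}\label{weighted}
\sum_ma(m)\bigl(\ind\{m\le x\}-\ind\{m\le y\}\bigr)=a_0(x-y)+R(x)-R(y).
\end{equation}

\begin{lemma}\label{flat}
We have $\sup_{z\in Q}E|R(\zeta(z))|=o(n^{1/4})$. Consequently
\begin{equation}\label{mean}
\sup_{z\in Q}|EY_n(z)|=o(n^{1/4}).
\end{equation}
\end{lemma}

\begin{proof}
For $|\theta|\le\theta_0/2$ and $t\le T$,
\[
\log Ee^{\theta(X(nt)-nvt)}
=nt\sum_xp(x)(e^{\theta x}-1-\theta x)\le Cn\theta^2 .
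\]
With $\theta=\sqrt{(\log n)/n}$ it follows that
$Ee^{\theta|\zeta(z)|}\le n^{C_1}$ for some constant $C_1$, all large $n$ and
all $z\in Q$. Take $A=C_1+1$. Markov's inequality gives
\[
P\{|\zeta(z)|>A\sqrt{n\log n}\}\le1/n .
\]

The weights are bounded, so $|R(x)|\le C|x|$ for all $x$. If
$|x|\le A\sqrt{n\log n}$, cut the sites between $0$ and $x$ into blocks of
length $L$ and a remainder of fewer than $L$ sites. By \eqref{blocks},
$|R(x)|\le\epsilon_nn^{-1/4}|x|+CL$, where $\epsilon_n\to0$ does not depend on
$x$. Using the Schwarz inequality on the exceptional event, we obtain
\begin{equation}\label{Rbound}
E|R(\zeta(z))|\le\epsilon_nn^{-1/4}E|\zeta(z)|+CL
+C\Bigl(E\zeta(z)^2\,P\{|\zeta(z)|>A\sqrt{n\log n}\}\Bigr)^{1/2}.
\end{equation}
By \eqref{L2} this is at most $C(\epsilon_nn^{1/4}+L+1)=o(n^{1/4})$.

Finally, \eqref{rep} and \eqref{weighted} with $a=\rho_0^n$ give
\[
EY_n(t,r)=\rho_0([nvt]-nvt)+ER(\zeta(t,r))-ER(\zeta(0,r)),
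\]
which proves \eqref{mean}.
\end{proof}

\begin{lemma}\label{covlemma}
$n^{-1/2}\Cov(Y_n(s,q),Y_n(t,r))$ converges to the right side of \eqref{cov}.
\end{lemma}

\begin{proof}
Let $\tilde\zeta$ be an independent copy of $\zeta$. For
$\xi\in\{\zeta,\tilde\zeta\}$ put
\[
J(a,\xi)=E\sum_ma(m)\,g_{s,q}(m,\zeta)\,g_{t,r}(m,\xi).
\]
Conditioning on $\eta_0^n(m)$ shows that
\[
\Cov(U_m(g),U_m(g'))=\rho_0^n(m)\bigl(E[gg']-Eg\,Eg'\bigr)+v_0^n(m)\,Eg\,Eg',
\]
where $g,g'$ on the right are evaluated at $(m,\zeta)$. Summing over $m$,
\begin{equation}\label{threeJ}
\Cov(Y_n(s,q),Y_n(t,r))
=J(\rho_0^n,\zeta)-J(\rho_0^n,\tilde\zeta)+J(v_0^n,\tilde\zeta).
\end{equation}

To evaluate $J(a,\xi)$, let $x=\zeta(s,q)$, $x_0=\zeta(0,q)$, $y=\xi(t,r)$,
$y_0=\xi(0,r)$, and abbreviate $I_x=\ind\{m\le x\}$. The absolute value of a
difference of indicators equals its square, so
\[
2(I_x-I_{x_0})(I_y-I_{y_0})
=|I_x-I_{y_0}|+|I_{x_0}-I_y|-|I_x-I_y|-|I_{x_0}-I_{y_0}|.
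\]
All terms on the left of \eqref{weighted} have the same sign. Hence
$\sum_ma(m)|I_x-I_y|$ differs from $a_0|x-y|$ by at most $|R(x)|+|R(y)|$, and
likewise for the other three pairs. By Lemma \ref{flat},
\[
2J(a,\xi)=a_0E\bigl(|x-y_0|+|x_0-y|-|x-y|-|x_0-y_0|\bigr)+o(n^{1/4}).
\]
Divide these four differences by $\sqrt n$. By the central limit theorem for
$X$, they converge in law to normal variables with mean $q-r$ and respective
variances $\kappa_2s$, $\kappa_2t$, $\kappa_2u$ and $0$. Here $u=|t-s|$ if
$\xi=\zeta$, and $u=t+s$ if $\xi=\tilde\zeta$. They are bounded in $L^2$ by
\eqref{L2}, so their first absolute moments converge as well. Now
\eqref{absnormal} gives
\[
n^{-1/2}J(a,\xi)\longrightarrow
a_0\bigl(\Psi_{\kappa_2s}+\Psi_{\kappa_2t}-\Psi_{\kappa_2u}\bigr)(|q-r|).
\]
Thus the first two terms of \eqref{threeJ} together contribute
$\rho_0\Gamma_q$, and the third contributes $v_0\Gamma_0$.
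\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{fdd}]
Let $g=\sum_i\theta_ig_{t_i,r_i}$ be a finite linear combination with
$\sum_i|\theta_i|\le1$, so that $|g|\le f_Q$. By the Cram\'er--Wold device and
\eqref{mean}, it suffices to show that
\[
n^{-1/4}\bar\mu(g)=\sum_mn^{-1/4}\bigl(U_m(g)-EU_m(g)\bigr)
\]
converges in law to $\sum_i\theta_iZ(t_i,r_i)$. The variances converge by
Lemma \ref{covlemma}, which settles the case of limiting variance zero.
Otherwise Lyapunov's central limit theorem applies, because the summands are
independent and, by Lemma \ref{one},
\[
\sum_mE\bigl|n^{-1/4}(U_m(g)-EU_m(g))\bigr|^\alpha
\le Cn^{1/2-\alpha/4}\longrightarrow0 .
\]
(To have finite sums, discard from the $n$th series a tail of variance less
than $1/n$.)
\end{proof}

\section{Tightness and completion of the proof of Theorem \ref{main}}
\label{sec:tight}

\begin{prop}\label{tight}
$\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}
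n^{-1/4}Ew_{Y_n}(\delta)=0$.
\end{prop}

We prove one maximal inequality and sum it over scales. Throughout this
section $M=n^{1/(2\alpha)}$. Since $\alpha>2$, this is smaller than $n^{1/4}$
by a power of $n$.

\subsection{A maximal inequality}

\begin{lemma}\label{max}
If $|g_i|\le f_Q$ and $\|g_i\|\le\lambda$ for $i=1,\dots,N$, then
\[
E\max_{i\le N}|\bar\mu(g_i)|\le C(\sqrt\lambda+M)\log(2N).
\]
\end{lemma}

\begin{proof}
Let $W=\sum_mU_m(f_Q)\ind\{\eta_0^n(m)>M\}$. For every $i$, the sites with more
than $M$ particles contribute at most $W+EW$ to $|\bar\mu(g_i)|$. By
\eqref{moment} and Lemma \ref{one}(a),
\[
EW\le\|f_Q\|\,\sup_mE\bigl[\eta_0^n(m)\ind\{\eta_0^n(m)>M\}\bigr]
\le C\sqrt n\,M^{1-\alpha}=CM .
\]

The rest of $\bar\mu(g_i)$ is $V_i=\sum_mV_{i,m}$, where $V_{i,m}$ is
$U_m(g_i)\ind\{\eta_0^n(m)\le M\}$ minus its mean. For fixed $i$ these terms
are independent and $|V_{i,m}|\le2M$. By Lemma \ref{one}(b),
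$\sum_mEV_{i,m}^2\le C\lambda$. Put $b=\sqrt\lambda+2M$. Since
$e^x\le1+x+x^2$ for $|x|\le1$, independence and Fatou's lemma give
\[
Ee^{\pm V_i/b}\le\prod_m\bigl(1+b^{-2}EV_{i,m}^2\bigr)
\le e^{C\lambda/b^2}\le e^C .
\]
By Jensen's inequality,
\[
E\max_i|V_i|\le b\log\sum_iE\bigl(e^{V_i/b}+e^{-V_i/b}\bigr)
\le b\,\bigl(C+\log(2N)\bigr).
\]
Adding $2EW$ proves the lemma.
\end{proof}

\subsection{The modulus of continuity}

\begin{proof}[\bf Proof of Proposition \ref{tight}]
Let $h(z)=\bar\mu(f_z-f_{(0,0)})$. By \eqref{rep},
$Y_n(t,r)-EY_n(t,r)=h(t,r)-h(0,r)$. Hence
$w_{Y_n}(\delta)\le2w_h(\delta)+2\sup_Q|EY_n|$, and by \eqref{mean} it suffices
to prove the proposition for $h$.

Divide $[0,T]$ into $4^k$ equal intervals and $[-S,S]$ into $2^k$ equal
intervals. Call the resulting $8^k$ closed rectangles the \emph{$k$-cells},
and write $z_B$ for the lower left corner of a cell $B$. Define $K$ by
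$2^K\le\sqrt n<2^{K+1}$. Lemma \ref{one}(a) gives
\begin{equation}\label{cell}
\|f_B\|\le C2^{-k}\sqrt n\qquad\text{for every $k$-cell $B$ with $k\le K$.}
\end{equation}
Set
\[
\Delta_k=\max_{B'\subset B}|h(z_{B'})-h(z_B)|\quad(0\le k<K),\qquad
\Delta_K=\max_B|\bar\mu(f_B)| .
\]
The first maximum runs over the $8^{k+1}$ pairs of a $k$-cell $B$ and a
$(k+1)$-cell $B'$ inside it. The second runs over the $K$-cells. By
\eqref{env} and \eqref{cell}, Lemma \ref{max} applies to both kinds of maximum
and yields
\begin{equation}\label{level}
E\Delta_k\le C(k+1)\bigl(2^{-k/2}n^{1/4}+M\bigr),\qquad0\le k\le K.
\end{equation}

If $B$ is a $K$-cell, then $E\mu(f_B)\le C\|f_B\|\le C$. So by \eqref{env},
simultaneously for all $z\in B$,
\[
|h(z)-h(z_B)|\le\mu(f_B)+E\mu(f_B)=\bar\mu(f_B)+2E\mu(f_B)\le\Delta_K+C .
\]
Now fix $l$, and take $n$ so large that $K\ge l$. Each point $z$ of an
$l$-cell $B$ lies in nested cells
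$B=B_l\supset B_{l+1}\supset\dots\supset B_K$, where $B_k$ is a $k$-cell.
Passing through their corners gives
\[
|h(z)-h(z_B)|\le\sum_{k=l}^K\Delta_k+C .
\]
If $\delta$ is less than both side lengths of an $l$-cell, then any two points
within distance $\delta$ lie in $l$-cells that have a point in common.
Therefore $w_h(\delta)\le4\sum_{k=l}^K\Delta_k+C$, and \eqref{level} gives
\[
n^{-1/4}Ew_h(\delta)\le C\sum_{k\ge l}(k+1)2^{-k/2}+C(K+1)^2Mn^{-1/4}.
\]
The last term tends to $0$ as $n\to\infty$, because $K\le\log_2n$ and
$\alpha>2$. The series tends to $0$ as $l\to\infty$.
\end{proof}

\subsection{Weak convergence}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $Z_n=n^{-1/4}Y_n$, condition (i) of Section \ref{sec:limit} is
Proposition \ref{fdd}. Condition (ii) follows from Proposition \ref{tight} and
Markov's inequality. When $v<0$, taking right limits in $t$ changes $Z_n$
uniformly by at most $w_{Z_n}(\delta)$, for every $\delta>0$, so both
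conditions persist.
\end{proof}

\noindent{\bf Note.} Exponential moments of $p$ were used only for the last
term of \eqref{Rbound}. If one assumes just $\kappa_2<\infty$, Chebyshev's
inequality with $A=1$ makes that term $o(\sqrt n)$, which is all that
Lemma \ref{covlemma} needs. Thus the centered current $n^{-1/4}(Y_n-EY_n)$
converges to $Z$ under Assumption \ref{A2} and $\kappa_2<\infty$.

\begin{thebibliography}{10}

\bibitem{BRS}
M.~Bal\'azs, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen.
The random average process and random walk in a space-time random environment
in one dimension.
\emph{Comm. Math. Phys.}, 266:499--545, 2006.

\bibitem{BW}
P.~J. Bickel and M.~J. Wichura.
Convergence criteria for multiparameter stochastic processes and some
applications.
\emph{Ann. Math. Statist.}, 42:1656--1670, 1971.

\bibitem{DGL}
D.~D\"urr, S.~Goldstein, and J.~L. Lebowitz.
Asymptotics of particle trajectories in infinite one-dimensional systems with
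collisions.
\emph{Comm. Pure Appl. Math.}, 38:573--597, 1985.

\bibitem{KKZ}
J.~Kuelbs, T.~Kurtz, and J.~Zinn.
A CLT for empirical processes involving time-dependent data.
arXiv:1008.2697.

\bibitem{Kumar}
R.~Kumar.
Space-time current process for independent random walks in one dimension.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 4:307--336, 2008.
arXiv:0807.3313.

\bibitem{Oss}
M.~Ossiander.
A central limit theorem under metric entropy with $L_2$ bracketing.
\emph{Ann. Probab.}, 15:897--919, 1987.

\bibitem{SEPP}
T.~Sepp\"al\"ainen.
Second-order fluctuations and current across characteristic for a
one-dimensional growth model of independent random walks.
\emph{Ann. Probab.}, 33:759--797, 2005.

\bibitem{Survey}
T.~Sepp\"al\"ainen.
Current fluctuations for stochastic particle systems with drift in one spatial
dimension.
arXiv:1004.2095.

\bibitem{SZ}
T.~Sepp\"al\"ainen and Y.~Zhai.
Hammersley's harness process: invariant distributions and height fluctuations.
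arXiv:1504.07139.

\bibitem{VW}
A.~W. van der Vaart and J.~A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
Springer, New York, 1996.

\end{thebibliography}
\end{document}
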